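\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ov}{\overline}
\newcommand{\ode}{\overline{\delta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\large\bf Non-Self-Adjoint Huygens' Equations\\[3pt]
Exist on Petrov type III Space-Times}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract --- According to a theorem of Anderson, McLenaghan and Sasse,
every Huygens' equation on a Petrov type III space-time is equivalent to the
conformally invariant wave equation. We show that this theorem is false, so
that no simpler proof of it can be given. A counterexample is
\[
u_{tv}+\bigl(\re\sqrt{x+iy}\,\bigr)\,u_{xv}=u_{xx}+u_{yy}\,,\qquad x>0\,.
\]
It belongs to a family, depending on one holomorphic function, whose
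fundamental solutions we find explicitly. We also give a short proof of a
weaker statement which is true. No computer algebra is used.
\end{quote}

\begin{quote}
R\'esum\'e --- Nous construisons, sur des espaces-temps de type III de Petrov,
des \'equations de Huygens qui ne sont pas \'equivalentes \`a l'\'equation
invariante conforme. Elles contredisent un th\'eor\`eme d'Anderson,
McLenaghan et Sasse.
\end{quote}

\section{Introduction}

Let $g_{ab}$ be a metric of signature $(+---)$ on a four-dimensional
geodesically convex domain. We study equations
\begin{equation}\label{eq}
Pu:=\Box u+A^a\partial_au+Cu=0\,,\qquad \Box:=g^{ab}\nabla_a\nabla_b\,,
\end{equation}
with real smooth coefficients. One calls (\ref{eq}) a {\it Huygens' equation}
if the value of a solution at a point is always determined by its Cauchy data
arbitrarily near the past null conoid of that point.

Two equations are {\it equivalent} if they are related by coordinate changes,
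multiplication by a positive function $\Omega^{-2}$, and replacement of $P$ by
$f^{-1}Pf$ with $f\neq0$. These operations preserve Huygens' principle. The
second changes $g_{ab}$ to $\Omega^2g_{ab}$ and $A_a$ to
$A_a-2\partial_a\ln\Omega$. The third changes $A_a$ to
$A_a+2\partial_a\ln|f|$. Hence the two-form
\[
H_{ab}:=A_{[a,b]}
\]
is an invariant. In particular, it vanishes for every equation equivalent to
the conformally invariant equation
\begin{equation}\label{conf}
\Box u+\tfrac16Ru=0\,.
\end{equation}

We shall use the following classical test, due to Hadamard \cite{had}; see
\cite[Chapters 4 and 5]{fri} or \cite{gun88}. Fix a point $O$. Let $\Gamma$ be
the squared geodesic distance from $O$, and let $U$ be the unique smooth
solution of the transport equation
\begin{equation}\label{transport}
2g^{ab}\Gamma_{,a}U_{,b}+(\Box\Gamma+A^a\Gamma_{,a}-8)\,U=0\,,\qquad U(O)=1\,.
\end{equation}

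\medskip\noindent
{\bf Hadamard's criterion.} {\it If, for every $O$, the function $PU$ vanishes
on the conoid $\Gamma=0$, then both (\ref{eq}) and its adjoint are Huygens'
equations.}

\medskip\noindent
Indeed, if $\delta_\pm(\Gamma)$ denote the parts of $\delta(\Gamma)$ on the
future and past conoids, then
$P(U\delta_\pm(\Gamma))=2\pi\delta_O+(PU)\delta_\pm(\Gamma)$. Under the
hypothesis, the retarded and advanced fundamental solutions of $P$ are thus
$U\delta_\pm(\Gamma)/2\pi$, and have no tail. Those of the adjoint are
obtained from them by exchanging the two points.

G\"unther \cite{gun65} found the first non-trivial Huygens' equations in four
dimensions, on plane wave space-times. McLenaghan and Walton \cite{mw} showed
that, up to equivalence, there are no others of Petrov type N. Czapor and
McLenaghan \cite{cm} gave essentially non-self-adjoint examples on products of
two surfaces of constant curvature; such products are of type D or
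conformally flat.

For type III, Anderson, McLenaghan and Walton \cite{amw} showed that the
repeated principal null direction of a Huygens' equation can be made recurrent
by a conformal transformation. They also excluded such equations under an
extra assumption on the derivative of the Weyl spinor. Building on that work,
Anderson, McLenaghan and Sasse \cite{ams} stated the following as their Main
Theorem.

\medskip\noindent
{\bf Assertion A.} {\it Every Huygens' equation (\ref{eq}) on a Petrov type
III space-time is equivalent to (\ref{conf}).}

\medskip
The present work began as an attempt to simplify the proof of Assertion A.
That aim cannot be met, because the assertion is false. In Section 2 we give
counterexamples and locate the step of \cite{ams} which fails. We found them
by solving the necessary conditions of \cite{ams} in a case which that paper
does not treat in detail, but their verification uses only Hadamard's
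criterion. As in G\"unther's example, the metric has a parallel null vector.
We know of no earlier appearance of these equations. In Section 3 we prove a
weaker form of Assertion A.

The notation for spinors and spin coefficients is that of Newman and Penrose
\cite{np}. The equations we need are collected in the Appendix, numbered as
in \cite{ams}.

\section{Main Theorem}

We use real coordinates $t,v,x,y$ and put $z=x+iy$.

\begin{theorem}[Main Theorem]\label{main}
Let $V(t,z)$ be a real-analytic complex-valued function, holomorphic in $z$,
such that
\begin{equation}\label{hopf}
V_t+VV_z=0\,,
\end{equation}
and let $h=\re V$. Then
\begin{equation}\label{ex}
Pu:=4u_{tv}+4h\,u_{xv}-u_{xx}-u_{yy}=0
\end{equation}
is an equation of the form (\ref{eq}), with
\begin{equation}\label{data}
ds^2=dt\,dv-(dx-h\,dt)^2-dy^2\,,\qquad A_adx^a=-h_x\,dt\,,\qquad C=0\,,
\end{equation}
and it satisfies Huygens' principle. On any domain where $V_{zz}\neq0$, the
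metric is of Petrov type III and (\ref{ex}) is not equivalent to (\ref{conf}).
\end{theorem}

Such functions exist. On the domain $\re(t^2+2z)>0$ take
\begin{equation}\label{sqrt}
V=\sqrt{t^2+2z}-t\,.
\end{equation}
Then $V_z=(t^2+2z)^{-1/2}$, $V_t=-VV_z$ and $V_{zz}=-(t^2+2z)^{-3/2}\neq0$.
In the new coordinates $\sqrt2\,t$, $v/(4\sqrt2)$, $x+t^2/2$, $y$, equation
(\ref{ex}) becomes the one displayed in the abstract. More generally, any
holomorphic $F$ gives a solution of (\ref{hopf}) near $t=0$ through the
implicit equation $V=F(z-tV)$.

\medskip\noindent
{\bf Proof}

\smallskip
Put $N=\partial_t+h\,\partial_x$. The inverse of the metric (\ref{data}) is
given by
\begin{equation}\label{inverse}
g^{ab}F_{,a}G_{,b}=2F_v\,NG+2G_v\,NF-F_xG_x-F_yG_y\,.
\end{equation}
Since $\det g_{ab}$ is constant,
$\Box=\partial_ag^{ab}\partial_b=P+2h_x\partial_v$. Thus
$A^a\partial_a=-2h_x\partial_v$ and $C=0$. Lowering the index with
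$g_{tv}=1/2$ gives (\ref{data}).

We now compute $\Gamma$ and $U$ for an arbitrary point $O$. Translations
preserve the form of (\ref{hopf}) and (\ref{ex}), so we may take $O$ to be the
origin. Write
\[
V_0=V(0,0)\,,\qquad \zeta=z-V_0t\,,\qquad
E=t\partial_t+x\partial_x+y\partial_y\,.
\]
On functions holomorphic in $z$ we have $E=t\partial_t+z\partial_z$.

\begin{lemma}\label{aux}
Near the origin there are analytic functions $\omega(t,z)$ and $k(t,z)$,
holomorphic in $z$, such that $\omega-\zeta$ vanishes to second order at the
origin, $k(0,0)=1$, and
\begin{align}
\omega\omega_z&=z-tV\,, & 2E\omega&=(1+\omega_z^2)\,\omega\,,\label{om}\\
\omega k_z&=1-\omega_zk\,, & 2Ek&=(1-\omega_z^2)\,k\,.\label{k}
\end{align}
\end{lemma}

\noindent{\it Proof.}
By (\ref{hopf}) the form $V\,dz-\frac12V^2dt$ is closed. Let $\Theta$ be its
primitive with $\Theta(0,0)=0$, and set $W=z^2-2t\Theta$. Then
$W_z=2(z-tV)$ and $W_t=tV^2-2\Theta$, so that
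\begin{equation}\label{W}
EW=t^2V^2-2t\Theta+2z^2-2tzV=W+\tfrac14W_z^2\,.
\end{equation}
The function $m(t)=V(t,V_0t)-V_0$ satisfies $m'=-V_z\,m$ and $m(0)=0$, and
therefore vanishes. So on the line $\zeta=0$ we have $V=V_0$ and
$\Theta=V_0^2t/2$, whence $W=W_z=0$ there. As $W_{zz}=2(1-tV_z)$, Taylor's
formula gives
\[
W=\zeta^2Q\,,\qquad Q=1-2t\int_0^1(1-s)\,V_z(t,V_0t+s\zeta)\,ds\,.
\]
Near the origin $Q$ is close to $1$. Using the principal square root, define
\[
\omega=\zeta\,Q^{1/2}\,,\qquad k=Q^{-1/2}\,.
\]
Substituting $W=\omega^2$ into $W_z=2(z-tV)$ and (\ref{W}) gives (\ref{om}).
Applying $\partial_z$ and $E$ to $\omega k=\zeta$, and using $E\zeta=\zeta$,
gives (\ref{k}). Division by $\omega$ is allowed in these steps, since
$\omega\neq0$ on a dense set. \hfill$\Box$

\medskip
Write $\omega=\xi+i\eta$ and $\omega_z=p+iq$, so that $\xi_x=p$ and
$\xi_y=-q$. The real parts of (\ref{om}) are
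\[
th=x-(\xi p-\eta q)\,,\qquad 2E\xi=\xi(1+p^2-q^2)-2\eta pq\,.
\]
The first of these says that
\begin{equation}\label{tN}
tN=E-(\xi p-\eta q)\,\partial_x-y\,\partial_y\,,
\end{equation}
and together they give
\begin{equation}\label{Nxi}
2t\,N\xi=\xi(1-p^2-q^2)+2yq\,.
\end{equation}

\begin{lemma}\label{gam}
Near $O$ the squared geodesic distance from $O$ is
\[
\Gamma=tv-\xi^2-y^2\,.
\]
\end{lemma}

\noindent{\it Proof.}
Let $\Gamma$ be defined by this formula. Then $\Gamma_v=t$,
$\Gamma_x=-2\xi p$ and $\Gamma_y=-2(y-\xi q)$. By (\ref{inverse}) and
(\ref{Nxi}),
\begin{align*}
\tfrac14g^{ab}\Gamma_{,a}\Gamma_{,b}
&=t(v-2\xi N\xi)-\xi^2p^2-(y-\xi q)^2\\
&=tv-\xi^2(1-p^2-q^2)-2\xi yq-\xi^2p^2-(y-\xi q)^2=\Gamma\,.
\end{align*}
Also, the Taylor series of $\Gamma$ at $O$ begins with
$tv-(x-h(O)t)^2-y^2$, which is the metric at $O$.

These two properties characterize the squared distance. In fact, the gradient
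field $Z^a=\frac12\nabla^a\Gamma$ satisfies $Z^aZ_a=\Gamma$, and hence
$\nabla_ZZ=Z$. It vanishes at $O$, where its derivative is the identity. Its
integral curve $c(r)$ through a nearby point $c(0)$ therefore tends to $O$ as
$r\to-\infty$, and is a geodesic with affine parameter $e^r\in(0,1]$. The
squared length of this geodesic is the value of $Z^aZ_a=\Gamma$ at $c(0)$.
\hfill$\Box$

\begin{lemma}\label{amp}
Near $O$ the solution of (\ref{transport}) is $U=\re k$.
\end{lemma}

\noindent{\it Proof.}
Since $C=0$ and $\xi$ is harmonic in $(x,y)$,
\[
\Box\Gamma+A^a\Gamma_{,a}-8=P\Gamma-8=4+2(p^2+q^2)+2-8=2(|\omega_z|^2-1)\,.
\]
Let $U=\re k$. It is independent of $v$, so (\ref{inverse}) and (\ref{tN})
give
\begin{align*}
2g^{ab}\Gamma_{,a}U_{,b}&=4\bigl[tNU+\xi p\,U_x+(y-\xi q)\,U_y\bigr]\\
&=4\bigl[EU+\eta q\,U_x-\xi q\,U_y\bigr]
=2\re\bigl[2Ek-2iq\,\omega k_z\bigr]\,.
\end{align*}
Now $-2iq=\ov{\omega_z}-\omega_z$. By (\ref{k}), the left side of
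(\ref{transport}) is twice the real part of
\[
(1-\omega_z^2)k+(\ov{\omega_z}-\omega_z)(1-\omega_zk)+(|\omega_z|^2-1)k
=\ov{\omega_z}-\omega_z\,.
\]
This is purely imaginary, so (\ref{transport}) holds. Finally, $U(O)=1$.
\hfill$\Box$

\medskip
The function $U$ is independent of $v$ and is the real part of a holomorphic
function of $z$. Consequently
\[
PU=-U_{xx}-U_{yy}=0
\]
near $O$. The coefficients of $P$ are analytic, hence so is the solution of
(\ref{transport}), and $PU=0$ throughout any geodesically convex domain
containing $O$. As $O$ was arbitrary, Hadamard's criterion shows that
(\ref{ex}) is a Huygens' equation. Its retarded fundamental solution is
\[
\frac1{2\pi}\,(\re k)\;\delta_+\bigl(tv-(\re\omega)^2-y^2\bigr)\,.
\]

Next we find the Petrov type. By (\ref{inverse}), the vector fields
\[
D=2\partial_v\,,\qquad \Delta=N\,,\qquad \delta=\sqrt2\,\partial_z\,,\qquad
\ode=\sqrt2\,\partial_{\bar z}
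\]
form a null tetrad. Its only non-zero commutators are
\[
\ode\Delta-\Delta\ode=\tfrac12\ov{V_z}\,(\delta+\ode)
\]
and the complex conjugate. Comparison with the commutation relations in the
Appendix gives
\[
\kappa=\sigma=\rho=\tau=\epsilon=\pi=\alpha=\beta=\nu=0\,,
\]
\[
\lambda=\tfrac12\ov{V_z}\,,\qquad \mu=\tfrac14(\ov{V_z}+V_z)\,,\qquad
\gamma=\tfrac18(\ov{V_z}-V_z)\,.
\]
Equations (NP2) and (NP5) now give $\Psi_0=\Psi_1=0$. Equations (NP6), (NP8)
and (NP12) read
\[
\Psi_2-\Lambda+\Phi_{11}=\Psi_2+2\Lambda=-\Psi_2+\Lambda+\Phi_{11}=0\,,
\]
so that $\Psi_2=\Lambda=\Phi_{11}=0$. From (NP18),
\begin{equation}\label{psi3}
\Psi_3=\ode\gamma=\tfrac{\sqrt2}{8}\,\ov{V_{zz}}\,.
\end{equation}
The metric is therefore of type III wherever $V_{zz}\neq0$.

Lastly, the exterior derivative of $A_adx^a=-h_x\,dt$ is
\[
dt\wedge(h_{xx}\,dx+h_{xy}\,dy)\,,\qquad\text{where}\quad
h_{xx}-ih_{xy}=V_{zz}\,.
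\]
Thus $H_{ab}\neq0$ wherever $V_{zz}\neq0$, and there (\ref{ex}) is not
equivalent to (\ref{conf}), even locally. This completes the proof of the
Main Theorem. \hfill$\Box$

\medskip
We can now say where the argument of \cite{ams} fails. That paper uses the
dyad in which $\Psi_3=-1$ and $\Psi_4=0$. It is obtained from ours by
$o'=e^{w/2}o$, $\iota'=e^{-w/2}(\iota+ro)$, with $e^w=-\Psi_3$ and
$r=-\Psi_4/(4\Psi_3)$. We have $Dw=Dr=0$, and $\delta w=0$ by (\ref{psi3}).
Hence $\beta'=\pi'=0$, while $\alpha'$ is a non-zero multiple of
$\ode w=\sqrt2\,\ov{V_{zzz}}/\ov{V_{zz}}$. For the function (\ref{sqrt}) this
gives
\[
\beta'=\pi'=0\,,\qquad \alpha'\neq0\,.
\]
The calculation printed in \cite{ams} assumes $\alpha\beta\pi\neq0$, and the
case $\alpha=\beta=\pi=0$ is taken from \cite{amw}. For the remaining cases
with $\alpha\beta\pi=0$, the paper reports a contradiction and refers to the
thesis \cite{sas} for the proof. This is the claim that our example refutes.
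The example is consistent with the two results of \cite{amw} recalled in the
Introduction.

Theorem \ref{main} also disproves \cite[Theorem 3]{cms}, which was deduced
from Assertion A and states that no equation (\ref{eq}) on a type III
space-time satisfies Huygens' principle. It does not affect
\cite[Theorem 1]{cms}, which concerns only (\ref{conf}).

\section{A Valid Form of the Assertion}

Write $H_{ab}\leftrightarrow\phi_{AB}\varepsilon_{\dot A\dot B}
+\ov\phi_{\dot A\dot B}\varepsilon_{AB}$. Assertion A amounts to the vanishing
of all three components $\phi_0,\phi_1,\phi_2$. Two of them do vanish. This
fact is due to Anderson, McLenaghan and Walton \cite{amw}; we give a short
proof by hand. Nothing in Section 2 depends on it.

\begin{theorem}\label{rest}
Let (\ref{eq}) be a Huygens' equation on a Petrov type III space-time with
repeated principal spinor $o_A$. Then $\phi_{AB}=\phi_2\,o_Ao_B$. The equation
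is equivalent to (\ref{conf}) if and only if $\phi_2\equiv0$.
\end{theorem}

\noindent{\bf Proof}

\smallskip
We use the first five necessary conditions for Huygens' principle
\cite{gun52,mcl74}, which hold for every Petrov type and are listed in
\cite{ams}. Put $L_{ab}=-R_{ab}+\frac16Rg_{ab}$ and $S_{abc}=L_{a[b;c]}$, and
let $TS$ denote the trace-free symmetric part. The conditions are
\begin{align*}
(I)\quad& C=\tfrac12A^a{}_{;a}+\tfrac14A_aA^a+\tfrac16R\,,\\
(II)\quad& H^k{}_{a;k}=0\,,\\
(III)\quad& \bigl(\nabla^K{}_{(\dot A}\nabla^L{}_{\dot B)}
+\Phi^{KL}{}_{\dot A\dot B}\bigr)\Psi_{ABKL}+\text{c.c.}
+10\,\phi_{AB}\ov\phi_{\dot A\dot B}=0\,,\\
(IV)\quad& TS\bigl(3S_{abk}H^k{}_c+C^k{}_{ab}{}^lH_{ck;l}\bigr)=0\,,\\
(V)\quad& TS\bigl(12H_{ka;bc}H^k{}_d-16H_{ka;b}H^k{}_{c;d}
-18H_{ka}H^k{}_bL_{cd}+M_{abcd}\bigr)=0\,.
\end{align*}
Here $M$ is a linear combination of contractions of
$\nabla{\sf C}\otimes\nabla{\sf C}$, ${\sf C}\otimes\nabla\nabla{\sf C}$,
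${\sf C}\otimes{\sf C}\otimes L$ and ${\sf C}\otimes H\otimes H$, where
${\sf C}$ is the Weyl tensor $C_{abcd}$. Its coefficients will not matter. In
spinors, $(IV)$ says that the symmetrization of
\[
3\,\ov\phi_{\dot B\dot C}\nabla^K{}_{\dot A}\Psi_{KABC}
+\Psi_{KABC}\nabla^K{}_{\dot A}\ov\phi_{\dot B\dot C}+\text{c.c.}
\]
vanishes.

We represent a symmetric spinor by the polynomial obtained on contracting its
indices with $Yo^A+X\iota^A$ and the conjugate spinor. Thus
$\phi=\phi_0Y^2+2\phi_1XY+\phi_2X^2$, and the dyad can be chosen so that
$\Psi=X^3Y$. Covariant derivatives are computed by the rules
\begin{align*}
DX&=\kappa Y+\epsilon X\,,&\delta X&=\sigma Y+\beta X\,,\\
DY&=-\epsilon Y-\pi X\,,&\delta Y&=-\beta Y-\mu X\,,\\
\ode X&=\rho Y+\alpha X\,,&\Delta X&=\tau Y+\gamma X\,,\\
\ode Y&=-\alpha Y-\lambda X\,,&\Delta Y&=-\gamma Y-\nu X\,,
\end{align*}
and their conjugates. Define
\[
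\nabla_0=\ov YD+\ov X\delta\,,\qquad \nabla_1=\ov Y\,\ode+\ov X\Delta\,,
\qquad \cD=Y\nabla_0+X\nabla_1\,.
\]
For a spinor $F$ with $n$ undotted indices, the symmetrization of
$-n\nabla^K{}_{\dot A}F_{K\dots}$ is represented by
$\cC F:=\partial_X(\nabla_0F)-\partial_Y(\nabla_1F)$. With
$b=\kappa\ov Y+\sigma\ov X$, $e=\epsilon\ov Y+\beta\ov X$ and
$j=\rho\ov Y+\tau\ov X$, the rules give
\[
\cC\Psi=6b\,XY^2+6(e-j)\,X^2Y+O(X^3)\,.
\]
Condition $(IV)$ becomes $T+\ov T=0$, where
\[
T=3\,\ov\phi\;\cC\Psi+3X^2Y\,\nabla_0\ov\phi-X^3\,\nabla_1\ov\phi\,.
\]
Since $X$ divides $T$, it follows that $\ov X$ divides $T$ as well.

We shall also count boost weights \cite{ghp}. The components of $\Psi$ have
weight at most $-1$, and those of $L_{ab}$ at most $2$. Every spin coefficient
other than $\kappa$ has weight at most $1$. So if $\kappa=0$, a covariant
derivative raises the highest weight present by at most $1$.

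\medskip\noindent
{\bf (i) $\phi_0=0$.}
Suppose that $\phi_0\neq0$ on an open set. The coefficient of $XY^2\ov Y^3$ in
$T$ is $18\kappa\ov\phi_0$, so $\kappa=0$ there. The terms of $(III)$ which
contain $\Psi$ then have weight at most $1$. The component of weight $2$ of
$(III)$ is therefore $|\phi_0|^2=0$, a contradiction.

\medskip\noindent
{\bf (ii) $\phi_1=0$.}
Suppose that $\phi_1\neq0$ on an open set. By a conformal transformation,
followed by a renormalization of the dyad, we arrange that $|\phi_1|=1$. Since
$\phi_0\equiv0$,
\[
0=T\big|_{\ov X=0}=\ov\phi_1\ov Y^3\,(6\ov\kappa X^2Y-2\ov\sigma X^3)\,.
\]
Hence $\kappa=\sigma=0$. The Maxwell equations $(II)$ then give
$D\phi_1=2\rho\phi_1$, so that $\rho+\ov\rho=0$.

Put $\theta=\cD\phi/\phi$. As $X$ divides $\cD X$, this is regular at
$X=\ov X=0$, $Y=1$. At that point the rules and (NP1) give $\theta=3\rho$ and
$\cD\theta=3(\rho^2+\Phi_{00})$. The first three terms of $(V)$ are
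represented by
\[
-2\phi\ov\phi\,\bigl[6(\cD\theta+\theta^2+\text{c.c.})-16\,\theta\ov\theta
-36\,\Phi\bigr]\,,
\]
and at the same point the bracket equals $72(\rho-\ov\rho)^2$. The coefficient
of $XY^3\ov X\,\ov Y^3$ has weight $2$, whereas $M$ has weight at most $0$.
Thus $(V)$ gives $\rho=\ov\rho$, and so $\rho=0$.

Now $X^2$ divides $T$, and hence so does $\ov X^2$. The coefficient of
$X^2Y\ov X\,\ov Y^2$ in $T$ is $18(2\epsilon-2\rho+\ov\rho)\ov\phi_1$, so
$\epsilon=0$. Equations (NP11), (NP3) and (NP5) then give
$\Phi_{01}=D\tau=D\beta=0$.

Finally, consider the coefficient of $XY\ov X\,\ov Y$ in $(III)$. The term
$\Phi\Psi$ contributes a multiple of $\Phi_{01}$, which is zero. The term
$\nabla\nabla\Psi$ is a multiple of $\cC\cC\Psi$, in which the coefficient of
$XY$ is
\[
12\bigl[\nabla_0(e-j)+(e-2j)(e-j)\bigr]
=12\,D(\beta-\tau)\,\ov X\,\ov Y+O(\ov X^2)\,.
\]
So this term contributes nothing either, and neither do the conjugate terms.
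What is left is $|\phi_1|^2=0$, a contradiction.

\medskip
We have shown that $\phi_{AB}=\phi_2\,o_Ao_B$. If $\phi_2\equiv0$, then $A_a$
is a gradient and is removed by passing to $f^{-1}Pf$, after which $(I)$ gives
$C=R/6$; this last step is G\"unther's \cite{gun52}. The converse follows from
the invariance of $H_{ab}$. \hfill$\Box$

\medskip
Theorem \ref{main} shows that the component $\phi_2$ cannot be eliminated. We
do not claim that the equations (\ref{ex}) and their adjoints exhaust the
Huygens' equations of type III.

\begin{center}
{\Large Appendix}
\end{center}

The relations below are taken from \cite{np}. The field equations are written
for $\kappa=\sigma=0$, the only case in which we use them.

\begin{center}{\bf NP field equations}\end{center}
\begin{align*}
\text{(NP1)}\quad& D\rho=\rho^2+(\epsilon+\ov\epsilon)\rho+\Phi_{00}\,,\\
\text{(NP2)}\quad& 0=\Psi_0\,,\\
\text{(NP3)}\quad& D\tau=(\tau+\ov\pi)\rho+(\epsilon-\ov\epsilon)\tau
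+\Psi_1+\Phi_{01}\,,\\
\text{(NP5)}\quad& D\beta-\delta\epsilon=(\ov\rho-\ov\epsilon)\beta
+(\ov\pi-\ov\alpha)\epsilon+\Psi_1\,,\\
\text{(NP6)}\quad& D\gamma-\Delta\epsilon=(\tau+\ov\pi)\alpha
+(\ov\tau+\pi)\beta-(\epsilon+\ov\epsilon)\gamma-(\gamma+\ov\gamma)\epsilon\\
&\hspace{6em}+\tau\pi+\Psi_2-\Lambda+\Phi_{11}\,,\\
\text{(NP8)}\quad& D\mu-\delta\pi=\ov\rho\mu+\pi\ov\pi
-(\epsilon+\ov\epsilon)\mu-(\ov\alpha-\beta)\pi+\Psi_2+2\Lambda\,,\\
\text{(NP11)}\quad& \delta\rho=(\ov\alpha+\beta)\rho+(\rho-\ov\rho)\tau
-\Psi_1+\Phi_{01}\,,\\
\text{(NP12)}\quad& \delta\alpha-\ode\beta=\mu\rho+\alpha\ov\alpha
+\beta\ov\beta-2\alpha\beta+(\rho-\ov\rho)\gamma+(\mu-\ov\mu)\epsilon\\
&\hspace{6em}-\Psi_2+\Lambda+\Phi_{11}\,,\\
\text{(NP18)}\quad& \Delta\alpha-\ode\gamma=(\epsilon+\rho)\nu
-(\tau+\beta)\lambda+(\ov\gamma-\ov\mu)\alpha+(\ov\beta-\ov\tau)\gamma
-\Psi_3\,.
\end{align*}

\begin{center}{\bf NP commutation relations}\end{center}
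\begin{align*}
\ode\delta-\delta\ode&=(\ov\mu-\mu)D+(\ov\rho-\rho)\Delta
+(\alpha-\ov\beta)\delta+(\beta-\ov\alpha)\ode\,,\\
\ode\Delta-\Delta\ode&=-\nu D+(\ov\tau-\alpha-\ov\beta)\Delta
+\lambda\delta+(\ov\mu+\gamma-\ov\gamma)\ode\,,\\
\ode D-D\ode&=(\alpha+\ov\beta-\pi)D+\ov\kappa\Delta-\ov\sigma\delta
-(\rho-\epsilon+\ov\epsilon)\ode\,,\\
\Delta D-D\Delta&=(\gamma+\ov\gamma)D+(\epsilon+\ov\epsilon)\Delta
-(\ov\tau+\pi)\delta-(\tau+\ov\pi)\ode\,.
\end{align*}

\end{document}
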